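\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bi}{\mathbf i}
\newcommand{\BD}{\mathbf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\mT}{\mathcal T}
\newcommand{\mV}{\mathcal V}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mH}{\mathcal H}
\newcommand{\mC}{\mathcal C}
\newcommand{\tF}{\widetilde F}
\newcommand{\vep}{\varepsilon}
\newcommand{\mt}{m_{\rm tail}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NB}{NB}

\begin{document}

\title[Normal approximation of degree counts]{Sharp normal approximation for degree counts in preferential attachment simplicial complexes}
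\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60F05, 05C80. Secondary 60G70, 62G32, 55U10}
\keywords{preferential attachment; simplicial complex; Berry--Esseen bound; degree distribution; regular variation; Hill estimator.}

\begin{abstract}
Owada and Samorodnitsky introduced a preferential attachment simplicial complex and proved that the proportion of $k$-simplices with a fixed vector of degrees converges to a limit law $p$. We determine the fluctuations over the entire range of degrees. For every set $A$ of degree vectors and every time $n$, the number of $k$-simplices with degrees in $A$ has Kolmogorov distance of exact order $\min\{1,(np(A)(1-p(A)))^{-1/2}\}$ from the normal law. The constants depend only on the two parameters of the model, which are arbitrary. We also prove a Bernstein inequality and find the exact rate of the law of large numbers in total variation, which has three regimes. Finally, we show that the tail empirical measure has Gaussian fluctuations at all intermediate scales, and that the Hill estimator is asymptotically normal in every dimension.
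\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preferential attachment and degree counts}

In a preferential attachment network, newcomers favour the parts of the network that are already well connected. \cite{BA} put this mechanism forward as an explanation of power laws, and \cite{BRST} analysed it rigorously; see \cite{Hof} for an account. A typical limit theorem fixes a degree and lets the network grow. A power law, however, concerns large degrees, and the degrees seen in a network of size $n$ grow with $n$. One would therefore like to know how far into the tail the limit law describes the finite network, and with what error.

For trees, the counts of finitely many fixed degrees are jointly asymptotically normal (\cite{MSS,Jan,RS}). Central limit theorems for additive functionals of recursive and increasing trees with a fixed toll function are given by \cite{HJ} and \cite{RW}. For growing degrees, \cite{BL} proved concentration of the counts in the Barab\'asi--Albert tree up to logarithmic factors, and gave a heuristic reason why the variance should have the order of the mean. \cite{Ross} showed, for a version of the model with loops, that the expected degree distribution is within $O(n^{-1}\log n)$ of its limit in total variation. \cite{WR} proved consistency of the Hill estimator, and its asymptotic normality in the graph model is the subject of a recent preprint of \cite{Wang}.

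Less is known in higher dimensions. \cite{PS} studied vertex degrees in ordered increasing $k$-trees, and \cite{FIMS} obtained limiting degree distributions for a broad class of growing complexes. The work closest to ours is \cite{OS}. It introduces the model considered here, proves a strong law for the joint counts of degrees in all dimensions, and shows that the limit law $p$ is multivariate regularly varying. The degrees are held fixed in that strong law, and no bound on the fluctuations is given.

We prove that the count of an \emph{arbitrary} set $A$ of degree vectors behaves, up to constants, like a binomial variable with parameters $n$ and $p(A)$. It has the same order of variance, a Bernstein bound of the same form, and the same order of distance from the normal law. The set may depend on $n$ in any way. As far as we know, this uniform Berry--Esseen theorem is new even for the Barab\'asi--Albert tree.

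\subsection{Setup}

Fix an integer $k\ge0$ and a real number $\delta>-1$. The degree of an $m$-simplex in a simplicial complex is the number of $(m+1)$-simplices that contain it. Let $G_0$ consist of the simplex $[k+2]=\{1,\dots,k+2\}$ and its faces. At step $n\ge1$, draw a $k$-simplex $\sigma$ of $G_{n-1}$ with probability proportional to its degree plus $\delta$. Adding $\sigma\cup\{n+k+2\}$ and its faces gives $G_n$, which has $M_n=1+(n+1)(k+1)$ simplices of dimension $k$. For $k=0$ this is the linear preferential attachment tree.

For a $k$-simplex $\sigma=\{v_0<\dots<v_k\}$ of $G_n$, let $D_n^{(m)}(\sigma)$ be the degree of its youngest $m$-face $\{v_{k-m},\dots,v_k\}$. The vector $\BD_n(\sigma)=(D_n^{(m)}(\sigma))_{m=0}^k$ takes values in
$\bbS=\{\bi=(i_0,\dots,i_k):1\le i_k<\dots<i_0\}$. For a function $f$ on $\bbS$, put
\[
N_n(f)=\sum_\sigma f(\BD_n(\sigma)),\qquad p^{(n)}(f)=N_n(f)/M_n,
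\]
where the sum is over the $k$-simplices of $G_n$. We identify sets and points with their indicators. Set
\[
a=1+\delta,\qquad b_m=1+(k-m)a,\qquad \tau=1+(k+1)a,\qquad a_m=(k-m+1)a/b_m.
\]
Let $\NB(\alpha,z)$ be the law with mass $\frac{\Gamma(x+\alpha)}{x!\,\Gamma(\alpha)}z^\alpha(1-z)^x$ at $x=0,1,\dots$. We use three results of \cite{OS}.

\smallskip
\noindent\textbf{(A)} (Theorem 2.1 there.) There is a probability mass function $p=(p_\bi)$ on $\bbS$ such that $p^{(n)}(\bi)\to p_\bi$ a.s.\ for each $\bi$.

\smallskip
\noindent\textbf{(B)} (Proposition 2.3 and Remark 2.4.) A vector $\BD_\infty$ with law $p$ is given by
\[
D_\infty^{(m)}=k-m+1+T_m+\sum_{l=m+1}^k\sum_{j=1}^{T_l}N^{(l)}_{m,j},\qquad m=0,\dots,k.
\]
Here $\P(Z>z)=z^{-\tau/b_0}$ for $z\ge1$. Given $Z$, the variables $T_m\sim\NB(a/b_m,Z^{-b_m/b_0})$ are independent of each other and of the array of nonnegative integers $(N^{(l)}_{m,j})$. Moreover, given $Z$, the law of $D_\infty^{(m)}-(k-m+1)$ is $\NB(a_m,Z^{-b_m/b_0})$.

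\smallskip
\noindent\textbf{(C)} (Theorem 2.6.) Write $f_h(\bi)=f\big((h^{-b_m/\tau}i_m)_{m=0}^k\big)$. There is a measure $\mt$ on $[0,\infty)^{k+1}\setminus\{\mathbf 0\}$, finite away from the origin, such that $hp(f_h)\to\mt(f)$ as $h\to\infty$ for all $f\in\mC$. Here $\mC$ is the class of bounded Borel functions that vanish near the origin and are continuous $\mt$-a.e.

\smallskip
The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, they and the constants implicit in $O(\cdot)$ and $\asymp$ depend only on $k$ and $\delta$.

Section \ref{sec:normal} contains the main result, Theorem \ref{t:BE}, together with the concentration and total variation estimates. Section \ref{sec:tail} treats the tail empirical measure and the Hill estimator. All proofs are in Section \ref{sec:proofs}, and two elementary recursions are solved in the Appendix.

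\section{Normal approximation of degree counts}\label{sec:normal}

We begin with a form of the strong law that is uniform in the degrees.

\begin{theorem}\label{t:conc}
Let $f:\bbS\to[-1,1]$. The limit $\mV(f)=\lim_n n^{-1}\Var N_n(f)$ exists, and $\mV(f)\le Cp(f^2)$. For all $n\ge1$ and $x>0$,
\begin{align}
|\E N_n(f)-M_np(f)|&\le C,\label{e:mean}\\
|\Var N_n(f)-n\mV(f)|&\le C\sqrt{1+np(f^2)},\label{e:var}\\
\P\big(|N_n(f)-M_np(f)|\ge x\big)&\le C\exp\Big\{-\frac{cx^2}{np(f^2)+x}\Big\}.\label{e:bern}
\end{align}
Almost surely, for all large $n$ and simultaneously for all $\bi\in\bbS$,
\begin{equation}\label{e:uniform}
|N_n(\bi)-M_np_\bi|\le C\big(\sqrt{np_\bi\log n}+\log n\big).
\end{equation}
\end{theorem}

By \eqref{e:mean}, the law of the degree vector of a uniformly chosen $k$-simplex is within $O(1/n)$ of $p$ in total variation. For $k=\delta=0$, a bound of the type \eqref{e:uniform} is due to \cite{BL}.

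The function $\mV$ is a nonnegative quadratic form on bounded functions, and we write $\mV(f,g)$ for its polarization. With $\Phi$ the standard normal distribution function, put
\[
\Delta_n(f)=\sup_{x\in\mathbb R}\Big|\P\Big(\frac{N_n(f)-M_np(f)}{\sqrt{n\mV(f)}}\le x\Big)-\Phi(x)\Big|.
\]

\begin{theorem}\label{t:BE}
Uniformly over all $n\ge1$ and all $A\subset\bbS$ with $0<p(A)<1$,
\[
\mV(A)\asymp p(A)(1-p(A)),\qquad
\Delta_n(A)\asymp\min\Big\{1,\frac1{\sqrt{np(A)(1-p(A))}}\Big\}.
\]
In particular, for any sequence of such sets, $\Delta_n(A_n)\to0$ if and only if $np(A_n)(1-p(A_n))\to\infty$.
\end{theorem}

\begin{remark}
For $k=0$ one has $p_i\asymp i^{-3-\delta}$. The number of vertices of degree $i$ is therefore asymptotically normal exactly when $i=o(n^{1/(3+\delta)})$, and the error then has order $\sqrt{i^{3+\delta}/n}$. Proposition \ref{p:BE} below gives the upper bound for general bounded functions. Joint normality of several counts follows from it and \eqref{e:var} by the Cram\'er--Wold device.
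\end{remark}

Next we find the rate of the convergence in (A). It is governed by
\[
\varrho=(b_0+\dots+b_k)/\tau.
\]
Since $\tau(\varrho-1)=k+a(k+1)(k-2)/2$, the three cases below are $\varrho<1$, $\varrho=1$ and $\varrho>1$.

\begin{theorem}\label{t:TV}
For $n\ge2$,
\[
\E\sum_{\bi\in\bbS}|p^{(n)}(\bi)-p_\bi|\asymp
\begin{cases}
n^{-1/2},& k=0,\text{ or }k=1\text{ and }\delta>0,\\
n^{-1/2}\log n,& k=1\text{ and }\delta=0,\\
n^{-1/(1+\varrho)},& k\ge2,\text{ or }k=1\text{ and }\delta<0.
\end{cases}
\]
\end{theorem}

In the top dimension the variance has a closed form. For $k=0$ and $f=\one_{\{1\}}$ it reduces to the variance of the number of leaves found by \cite{RS}.

\begin{proposition}\label{p:explicit}
If $f$ is bounded and depends only on $i_k$, then
\[
\mV(f)=(k+1)\Big\{\Var f(D^{(k)}_\infty)-(k+2)\Var\E\big[f(D^{(k)}_\infty)\,\big|\,Z\big]\Big\}.
\]
\end{proposition}

\section{Extremes of the finite complex}\label{sec:tail}

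Statement (C) concerns the limit law. The next theorem shows that the complex $G_n$ displays the same tail measure at every scale $1\ll h\ll n$, and it identifies the fluctuations.

\begin{theorem}\label{t:tail}
For $f,g\in\mC$ the limit $\Sigma(f,g)=\lim_{h\to\infty}h\mV(f_h,g_h)$ exists, and $\Sigma(A,A)\asymp\mt(A)$ for sets $A\in\mC$. If $h=h_n\to\infty$ and $h/n\to0$, then $hp^{(n)}(f_h)\to\mt(f)$ in probability. Moreover, the variables
\[
\sqrt{h/n}\,\big(N_n(f_h)-M_np(f_h)\big),\qquad f\in\mC,
\]
converge in finite-dimensional distributions to a centred Gaussian field with covariance $\Sigma$.
\end{theorem}

Fix $m\in\{0,\dots,k\}$, and let $Y_1\ge Y_2\ge\dots$ be the ordered values of $D^{(m)}_n(\sigma)$ over the $k$-simplices of $G_n$. The estimator of \cite{Hill} is $H_{r,n}=r^{-1}\sum_{j=1}^r\log(Y_j/Y_{r+1})$.

\begin{theorem}\label{t:hill}
Let $\alpha=\tau/b_m$. If $r=r_n\to\infty$ and $r=o(n^{2/(2+\alpha)})$, then
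\[
\sqrt r\,(H_{r,n}-1/\alpha)\Rightarrow\mathcal N(0,\kappa_m/\alpha^2),\qquad
\kappa_m=\lim_{x\to\infty}\frac{\mV(\{i_m>x\})}{(k+1)\,p(\{i_m>x\})}\in(0,\infty).
\]
If $\Gamma,\Gamma'$ are independent Gamma variables with shape $a$ and unit scale, then
\[
\kappa_k=1-(k+2)\,\frac{\E(\Gamma\wedge\Gamma')^\tau}{\E\,\Gamma^\tau}.
\]
\end{theorem}

\begin{remark}
For $\delta=0$ we get $\kappa_k=1-(k+2)2^{-(k+2)}$, compared with the value $1$ for independent data. The upper restriction on $r$ makes ties at the threshold negligible. We have not been able to consult \cite{Wang}, and we claim no priority for the case $k=0$ of the two theorems in this section.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{A recursive tree representation}

Linear preferential attachment is well known to be expressible through uniform choices. We use the following version of this idea.

A \emph{marked tree} of size $r$ has nodes $1,\dots,r$, and each node $j\ge2$ has a parent $i<j$ and a mark $\lambda\in[k+2]$. Fix $w\in\{1,a\}$. Give the pair $(i,\lambda)$ weight $a$ if $\lambda\le k+1$. Give $(i,k+2)$ weight $1$ if $i\ge2$, and weight $w$ if $i=1$. The pairs with $i\le r$ have total weight
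\[
W_r=\tau(r-1+\theta),\qquad \theta=((k+1)a+w)/\tau.
\]
Under $\P^w$, node $r+1$ chooses one of these pairs with probability proportional to its weight, independently of the past. For $w=1$ we have $\theta=1$ and obtain a uniform recursive tree with i.i.d.\ marks, which we call \emph{standard}. For $w=a$ the shape is a Hoppe tree in the sense of \cite{LN}.

Each node $j$ carries a $(k+1)$-simplex $\rho_j$, its \emph{cell}. Put $\rho_1=[k+2]$. The pair $(i,\lambda)$ points to the $k$-simplex obtained by deleting the $\lambda$th smallest vertex of $\rho_i$. If node $j$ chooses this pair, then $\rho_j$ is that $k$-simplex together with the new vertex $k+1+j$. Write $\beta=[k+1]$.

Consider an $m$-simplex $\eta$, $m\le k$, that lies in $e$ cells. Its degree is $e+k-m$. If $w=a$ or $\eta\not\subset\beta$, then
\begin{equation}\label{e:weight}
\text{the pairs pointing to $k$-simplices containing $\eta$ have total weight }b_me+\delta.
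\end{equation}
Indeed, the first cell containing $\eta$ contributes $(k-m+1)a=b_m+\delta$, and every later one contributes $1+(k-m)a=b_m$. Taking $m=k$ shows that, under $\P^a$, the cells of the first $n+1$ nodes generate the process $G_n$.

Node $j$ \emph{owns} the $k+1$ simplices to which the pairs $(j,\lambda)$, $\lambda\le k+1$, point. Every $k$-simplex except $\beta$ has exactly one owner. For $f:\bbS\to[-1,1]$, let $\phi(\mT)$ be the sum of $f$ over the degree vectors of the simplices owned by the root of $\mT$. Subtrees are always relabelled in increasing order. All cells containing the vertex $k+1+j$ belong to the subtree $\mT^j$ formed by $j$ and its descendants. Hence the sum of $f$ over all owned simplices is
\[
F(\mT)=\sum_j\phi(\mT^j).
\]
Under $\P^a$, with $r=n+1$, we have $N_n(f)=F(\mT)+f(\BD_n(\beta))$. The \emph{trace} $\tr(\mT)$ records, for each face of $\rho_1$, the number of cells containing it. It determines $\phi(\mT)$.

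For $2\le\ell\le r$, the \emph{$\ell$-cut} deletes the edges between the nodes of $[\ell]$. It leaves pieces $\mT_1,\dots,\mT_\ell$, where $\mT_i$ has root $i$ and size $r_i$. Let $\mA_\ell$ be generated by the marked tree on $[\ell]$ and the node sets of the pieces.

\begin{lemma}\label{l:cut}
(i) Given $\mA_\ell$, the pieces are independent, $\mT_1$ has law $\P^w$, and the others are standard. The vector $(r_i-1)_{i\le\ell}$ is independent of the marked tree on $[\ell]$. For any $z\in(0,1)$, it has the law of independent variables $\xi_1\sim\NB(\theta,z)$ and $\xi_2,\dots,\xi_\ell\sim\NB(1,z)$ conditioned on $\sum\xi_i=r-\ell$.

(ii) $F(\mT)=\sum_{i\le\ell}F(\mT_i)+R_\ell$, where $|R_\ell|\le C\ell$ and $R_\ell$ is a function of the marked tree on $[\ell]$ and the traces of the pieces.
\end{lemma}

\begin{proof}
The probability of a marked tree is the product of the weights of its chosen pairs, divided by $W_1\cdots W_{r-1}$. This product factorizes over the pieces. The sizes evolve as a P\'olya urn with initial weights $(\theta,1,\dots,1)$, which gives (i).

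A node $j>\ell$ has the same subtree in $\mT$ as in its piece, so $R_\ell=\sum_{j\le\ell}(\phi(\mT^j)-\phi(\mT_j))$. A cell of $\mT_i$ can contain a face $\eta$ of $\rho_j$, $j\le\ell$, only if $\eta\subset\rho_i$. In that case the number of such cells is an entry of $\tr(\mT_i)$. This proves (ii).
\end{proof}

By the same factorization, the subtree of any non-root node is standard given its node set. We write $I=r_2$ for the size of $\mT^2$. Under $\P^1$ it is uniform on $[r-1]$.

\subsection{Proof of Theorem \ref{t:conc}}

In this subsection and the next, $|f|\le1$ and $q\in(0,1]$ satisfies $p(f^2)\le q$. Put
\[
\mu=(k+1)p(f),\qquad s_r=\sqrt{1+rq}.
\]
For a tree of size $r$ with law $\P^w$, write $\tF=F-\E F$ and $V_r^w=\Var F$. For a piece, $\tF(\mT_i)$ is centred by its conditional mean given its size.

\begin{lemma}\label{l:mean}
For $w\in\{1,a\}$ and all $r$, we have $|\E F-\mu r|\le C$.
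\end{lemma}

\begin{proof}
Let $r=n+1\ge2$, and let $e_l$ be the expected number of non-root nodes whose subtree has size $l$. For a standard tree of size $j>l$, this number is $j/(l(l+1))$. To see this classical fact, use the $2$-cut and Lemma \ref{l:rec}(i) with $c_j=\one\{j>l\}/(j-1)$.

The branches at the root form a Chinese restaurant process with parameter $\theta$. By exchangeability, the expected number of branches of size $j$ is $n\pi_j/j$, where
\[
\pi_j=\P(I=j)=\theta\,\frac{(n-1)!\,\Gamma(n-j+\theta)}{(n-j)!\,\Gamma(n+\theta)},\qquad 1\le j\le n.
\]
Consequently, for $l\le n$,
\[
e_l=\frac{n\pi_l}l+\sum_{j>l}\frac{n\pi_j}{l(l+1)}
=\frac n{l(l+1)}\Big(1+\pi_1+\sum_{j=2}^lj(\pi_j-\pi_{j-1})\Big).
\]
The sequence $(\pi_j)$ is monotone, so the numbers $e_l-n(1+\pi_1)/(l(l+1))$, $l\le n$, all have the same sign. Their sum is $n-n^2(1+\pi_1)/(n+1)=O(1)$, because $n\pi_1\le C$. Therefore
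\[
\sum_{l\ge1}\Big|e_l-\frac r{l(l+1)}\Big|\le C.
\]
Let $g_l$ be the mean of $\phi$ for a standard tree of size $l$. Since $|g_l|\le k+1$,
\[
\E F=\sum_le_lg_l+O(1)=r\sum_l\frac{g_l}{l(l+1)}+O(1).
\]
The last series does not depend on $w$. It equals $\mu$ by (A), Scheff\'e's lemma and bounded convergence.
\end{proof}

The next lemma compares the degree vectors with independent ones. It is in the spirit of the generalized H\"older inequality of \cite{Fin}. Exponential supermartingales were used for degree counts by \cite{BL}.

\begin{lemma}\label{l:mgf}
Let $J$ be a deterministic set of pairs $\iota=(j,\lambda)$ with $j\le r$ and $\lambda\le k+1$. Let $f_\iota$ be the value of $f$ at the degree vector of the corresponding simplex in the tree of size $r$. There is $L=L(k,\delta)$ such that
\[
\log\E\exp\Big\{t\sum_{\iota\in J}(f_\iota-\E f_\iota)\Big\}\le Lt^2\sum_{\iota\in J}\E f_\iota^2,\qquad |t|\le1/L.
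\]
\end{lemma}

\begin{proof}
Let $\E_l$ denote conditional expectation given the first $l$ nodes. By \eqref{e:weight}, the degree vector $\BD(\iota,l)$, $l\ge j$, is a Markov chain in this filtration. It moves only if the chosen simplex contains the vertex $k+1+j$. That event has conditional probability at most
\[
\frac{b_0l+\delta}{W_l}=\frac{(k+1)a+b_0(l-1)}{(k+1)a+w+\tau(l-1)}\le1-\vep_0,
\]
where $\vep_0=\vep_0(k,\delta)>0$. At most $K=(k+1)^2$ of the chains move in any one step.

For $|u|\le1$, put $\Psi^\iota_l=\log\E_le^{uf_\iota}\in[-1,1]$. This is constant for $l\le j$, and has the form $\psi_l(\BD(\iota,l))$ for $l\ge j$. Fix $l<r$. For those $\iota$ with $j\le l$, set
\[
\zeta_\iota=\Psi^\iota_{l+1}-\Psi^\iota_l,\qquad
X_\iota=\psi_{l+1}(\BD(\iota,l+1))-\psi_{l+1}(\BD(\iota,l)).
\]
Both are bounded by $2$, and their difference is determined by the first $l$ nodes. Since $X_\iota=0$ with conditional probability at least $\vep_0$, the Cauchy--Schwarz inequality gives $\Var_lX_\iota\ge\vep_0\E_lX_\iota^2$. Also $\E_le^{\zeta_\iota}=1$, and $e^x\ge1+x+x^2/4$ for $x\ge-2$. Hence
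\[
\E_l\zeta_\iota\le-\tfrac14\E_l\zeta_\iota^2\le-\tfrac14\vep_0\E_lX_\iota^2.
\]
The sum $X=\sum X_\iota$ satisfies $|X|\le2K$ and $X^2\le K\sum X_\iota^2$. Take $L=4K/\vep_0$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain
\[
\E_l\,e^{\sum\zeta_\iota/L}=e^{\sum\E_l\zeta_\iota/L}\,\E_l\,e^{(X-\E_lX)/L}
\le\exp\Big\{\Big(\frac K{L^2}-\frac{\vep_0}{4L}\Big)\sum\E_lX_\iota^2\Big\}=1.
\]
Thus $\exp\{\sum_\iota\Psi^\iota_l/L\}$ is a supermartingale, and
\[
\E\,e^{(u/L)\sum f_\iota}\le\prod_\iota(\E e^{uf_\iota})^{1/L}
\le\exp\Big\{\frac1L\sum_\iota\big(u\E f_\iota+u^2\E f_\iota^2\big)\Big\}.
\]
Now put $u=Lt$.
\end{proof}

Letting $t\to0$ gives $\Var\sum_Jf_\iota\le C\sum_J\E f_\iota^2$. After including the simplex $\beta$, this yields
\begin{equation}\label{e:var.mean}
\Var N_n(f)\le C\,\E N_n(f^2).
\end{equation}
Lemma \ref{l:mean}, applied to $f^2$, gives $\sum_\iota\E f_\iota^2\le Cs_r^2$. Taking $t=\pm1/(Ls_r)$ in Lemma \ref{l:mgf}, we obtain
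\begin{equation}\label{e:fourth}
\E\tF^4\le Cs_r^4.
\end{equation}
For the $2$-cut, write
\begin{equation}\label{e:SR}
\tF=S+R,\qquad S=\tF(\mT_1)+\tF(\mT_2).
\end{equation}
By Lemmas \ref{l:cut} and \ref{l:mean}, we have $|R|\le C$, $\E R=0$ and $\E S^2=\E(V^1_I+V^w_{r-I})$.

\begin{lemma}\label{l:var}
There is $v\in[0,Cq]$ such that $|V_r^w-rv|\le Cs_r$ for $w\in\{1,a\}$ and all $r$.
\end{lemma}

\begin{proof}
By \eqref{e:fourth} and \eqref{e:SR}, $V^w_r=\E(V^1_I+V^w_{r-I})+O(s_r)$. For $w=1$, apply Lemma \ref{l:rec}(i) with $r_0=2$, $V^1_1=0$ and $|c_j|\le Cs_j$. With $v=2\sum_{j\ge2}c_j/(j(j+1))$, it gives
\[
|V^1_r-rv|\le Cs_r+Cr\sum_{j\ge r}s_j/j^2\le Cs_r.
\]
Then $0\le v\le Cq$ by \eqref{e:fourth}. For $w=a$, the numbers $x_r=|V^a_r-rv|$ satisfy $x_r\le\E x_{r-I}+Cs_r$, and $x_r\le C$ when $rq\le1$. Lemma \ref{l:rec}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conc}]
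We have $|N_n(f)-F|\le1$ and $M_n=(k+1)r+1$ for $r=n+1$. So \eqref{e:mean} and \eqref{e:var} follow from Lemmas \ref{l:mean} and \ref{l:var}, with $\mV(f)=v$. Chernoff's bound and Lemma \ref{l:mgf} give \eqref{e:bern} for $x$ larger than a constant. Smaller $x$ are covered by increasing $C$.

At most $(n+k+1)^{k+1}$ degree vectors can occur at time $n$. For these, \eqref{e:uniform} follows from \eqref{e:bern}, a union bound and the Borel--Cantelli lemma. For the others, $N_n(\bi)=0$ and $M_np_\bi\le C$ by \eqref{e:mean}.
\end{proof}

\subsection{Proof of Theorem \ref{t:BE}}

We estimate the characteristic function of $F$ through the recursion \eqref{e:SR}. Rates of convergence have been derived from recursions of this kind by \cite{NR} and \cite{Hwang}, among others. Here the bounds must be uniform in $f$, and the remainder $R$ depends on the pieces. Using only that $R$ is bounded would cost a logarithm. The following lemma avoids this loss by showing that the root has little influence on $F$.

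Put $\gamma=\min(a,1)/\tau<1$. Let $\mH$ be generated by $I$, $\tr(\mT)$ and the trace of the first piece of the $2$-cut. Then $R$ is $\mH$-measurable.

\begin{lemma}\label{l:mix}
For a standard tree of size $r\ge2$,
\[
\E\big(\E[\tF\mid\mH]\big)^2+\E\big|\E[\tF^2\mid\mH]-rv\big|\le Cs_r^{2-\gamma/4}.
\]
\end{lemma}

\begin{proof}
Write $s=s_r$, and use the $\ell$-cut with $\ell=\lceil s^{1/2}\rceil\in[2,r]$. Call $i\le\ell$ \emph{bad} if $\rho_i$ meets $\rho_1$, and \emph{good} otherwise. Let $\mB$ be generated by $\mA_\ell$ and the bad pieces. No cell of a good piece meets $\rho_1$, so $\mH\subset\mB$. Given $\mB$, the good pieces are independent standard trees.

Fix a vertex of $\rho_1$. A child's cell omits any given vertex of its parent's cell with probability at least $\gamma$. So the expected number of cells among the first $\ell$ that contain our vertex is at most $\prod_{j<\ell}(1+(1-\gamma)/j)\le C\ell^{1-\gamma}$. The sizes $r_i$ have mean $r/\ell$ and are independent of these cells. Therefore
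\[
q\,\E\sum_{i\text{ bad}}r_i\le Cqr\ell^{-\gamma}\le Cs^{2-\gamma/2}.
\]
Let $U=\sum_{i\text{ good}}\tF(\mT_i)$. By Lemmas \ref{l:cut} and \ref{l:mean}, $\tF-U=\sum_{i\text{ bad}}\tF(\mT_i)+O(\ell)$. Hence
\[
\E(\tF-U)^2\le C\ell^2+Cs^{2-\gamma/2}\le Cs^{2-\gamma/2},
\qquad \E|\tF^2-U^2|\le Cs^{2-\gamma/4}.
\]
Finally, $\E[U\mid\mB]=0$, and Lemma \ref{l:var} gives
\[
\big|\E[U^2\mid\mB]-rv\big|=\Big|\sum_{i\text{ good}}V^1_{r_i}-rv\Big|\le C\ell s+Cq\sum_{i\text{ bad}}r_i.
\]
The right side has expectation at most $Cs^{2-\gamma/2}$. Conditioning further on $\mH$ proves the lemma.
\end{proof}

Let $\varphi^w_r(t)=\E e^{it(F-\mu r)}$ for a tree of size $r$ with law $\P^w$.

\begin{lemma}\label{l:small}
For $w\in\{1,a\}$, $r\ge1$ and $t\in\mathbb R$,
\[
|\varphi^w_r(t)-e^{-rvt^2/2}|\le C|t|(1+|t|s_r)^3.
\]
\end{lemma}

\begin{proof}
Put $d^w_r=|\E e^{it\tF}-e^{-t^2V^w_r/2}|$. By Lemmas \ref{l:mean} and \ref{l:var}, it suffices to show that
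\begin{equation}\label{e:d}
d^w_r\le C(|t|^3s_r^2+t^4s_r^3).
\end{equation}
For $rq\le1$ this follows from Taylor's formula and \eqref{e:fourth}.

Let $r\ge2$ and $s=s_r$. The difference between $e^{itx}$ and its cubic Taylor polynomial has derivative bounded by $t^4|x|^3/6$. Moreover, $\E\tF^3-\E S^3=3\E R\tF^2+O(s)$. Thus
\[
\E e^{it\tF}-\E e^{itS}=-\tfrac12t^2(V^w_r-\E S^2)+O\big(|t|^3(|\E R\tF^2|+s)+t^4s^3\big).
\]
Put $\bar V=V^1_I+V^w_{r-I}$. Then $\E\bar V=\E S^2$, and $|\bar V-V^w_r|\le Cs$ by Lemma \ref{l:var}. The derivative of $y\mapsto e^{-t^2y/2}+t^2y/2$ lies in $[0,t^4y/4]$ for $y\ge0$. Hence
\[
\E e^{-t^2\bar V/2}-e^{-t^2V^w_r/2}=\tfrac12t^2(V^w_r-\E S^2)+O(t^4s^3).
\]
The two pieces are independent given $I$, so $|\E e^{itS}-\E e^{-t^2\bar V/2}|\le\E(d^1_I+d^w_{r-I})$. When the three estimates are added, the quadratic terms cancel:
\begin{equation}\label{e:d.rec}
d^w_r\le\E(d^1_I+d^w_{r-I})+C|t|^3(|\E R\tF^2|+s)+Ct^4s^3.
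\end{equation}

Let $w=1$. Since $R$ is bounded, centred and $\mH$-measurable, Lemma \ref{l:mix} gives $|\E R\tF^2|\le Cs^{2-\gamma/4}$. Apply Lemma \ref{l:rec}(i) with $r_0=\lfloor1/q\rfloor+1$ and
\[
c_j=C\big(|t|^3(jq)^{1-\gamma/8}+t^4(jq)^{3/2}\big),\qquad j\ge r_0.
\]
We have $r/r_0\le rq$ and $\sum_{j=r_0}^{r-1}c_j/j^2\le C(|t|^3q+t^4q^{3/2}r^{1/2})$, which proves \eqref{e:d}. For $w=a$, insert this result and the bound $|\E R\tF^2|\le Cs^2$ into \eqref{e:d.rec}, and apply Lemma \ref{l:rec}(ii).
\end{proof}

\begin{proposition}\label{p:BE}
Suppose that $|f|\le1$, $p(f^2)\le q\le1$ and $\mV(f)\ge\vep q>0$. Then $\Delta_n(f)\le C/\sqrt{nq}$ for all $n\ge1$, where $C$ depends only on $k$, $\delta$ and $\vep$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\vep$.

\smallskip
\emph{Step 1: decay given the trace.} For a standard tree of size $r$, let $\chi_r(t)=\E|\E[e^{itF}\mid\tr(\mT)]|$, so that $|\varphi^1_r|\le\chi_r$. We claim that there are $y_0,t_0,c_0\in(0,1)$ such that
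\begin{equation}\label{e:decay}
\max\{\chi_r(t),e^{-rvt^2/2}\}\le1-c_0\quad\text{if }|t|\le t_0\text{ and }y_0\le rqt^2\le2y_0.
\end{equation}
Put $y=rqt^2$ and require $t_0^2\le y_0/2$, so that $rq\ge y_0/t_0^2\ge2$. Let $F'$ be a conditionally independent copy of $F$ given the trace. By Lemmas \ref{l:var} and \ref{l:mix},
\[
\tfrac12\E(F-F')^2\ge\E\Var(F\mid\mH)\ge\vep rq-C(rq)^{1-\gamma/8}.
\]
Together with Jensen's inequality and \eqref{e:fourth}, this gives
\[
\chi_r(t)^2\le\E\cos\big(t(F-F')\big)\le1-\vep y+Cy(t_0^2/y_0)^{\gamma/8}+Cy^2.
\]
Choosing first $y_0$ and then $t_0$ small proves \eqref{e:decay}.

\smallskip
\emph{Step 2: the full range of $t$.} We show that, after decreasing $t_0$ if necessary,
\begin{equation}\label{e:cf}
|\varphi^a_r(t)-e^{-rvt^2/2}|\le C|t|e^{-crqt^2},\qquad|t|\le t_0,\ r\ge1.
\end{equation}
For $y=rqt^2\le3$ this is Lemma \ref{l:small}. For $y>3$, use the $\ell$-cut with $\ell=\lfloor y\rfloor\le r$. Let $J$ be the number of $i\in\{2,\dots,\ell-1\}$ with $y_0\le r_iqt^2\le2y_0$.

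Condition on $\mA_\ell$ and on the traces of all pieces. Then $R_\ell$ is fixed and the pieces remain independent. Since $|e^{itR_\ell}-1|\le C\ell|t|$, \eqref{e:decay} yields
\[
\Big|\varphi^a_r(t)-\E\,\varphi^a_{r_1}(t)\prod_{i=2}^\ell\varphi^1_{r_i}(t)\Big|\le C\ell|t|\,\E(1-c_0)^J.
\]
Replace the factors one at a time by $e^{-r_ivt^2/2}$, using Lemma \ref{l:small} and \eqref{e:decay}. The product of the new factors is $e^{-rvt^2/2}$, so
\begin{equation}\label{e:J}
|\varphi^a_r(t)-e^{-rvt^2/2}|\le C\ell^{5/2}|t|\,\E(1-c_0)^J.
\end{equation}

Apply Lemma \ref{l:cut}(i) with $z=(\ell-2+\theta)/(r-1+\theta)\asymp qt^2$. We may assume that $z\le1/2$. With this choice, $r-\ell$ is a mode of $\sum\xi_i\sim\NB(\ell-1+\theta,z)$. The standard deviation of that sum is at most $C\sqrt\ell/z$, so Chebyshev's inequality gives $\P(\sum\xi_i=r-\ell)\ge cz/\sqrt\ell$. The variable $J$ does not involve $\xi_\ell$, and every atom of $\xi_\ell$ has mass at most $z$. Consequently,
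\[
\E(1-c_0)^J\le C\sqrt\ell\,\Big(1-c_0\,\P\big(y_0\le(1+\xi_2)qt^2\le2y_0\big)\Big)^{\ell-2}.
\]
The probability on the right is bounded below, because $\xi_2$ is geometric with parameter $z\asymp qt^2$ and $y_0/(qt^2)\ge2$. So $\E(1-c_0)^J\le Ce^{-c\ell}$, and \eqref{e:cf} follows from \eqref{e:J}.

\smallskip
\emph{Step 3: smoothing.} By Esseen's inequality (\cite{Fel}, Section XVI.3) and \eqref{e:cf}, the Kolmogorov distance between $F-\mu r$ and $\mathcal N(0,rv)$ is at most
\[
C\int_{-t_0}^{t_0}e^{-crqt^2}\,dt+\frac C{t_0\sqrt{rv}}\le\frac C{\sqrt{rq}}.
\]
For $r=n+1$, the variables $N_n(f)-M_np(f)$ and $F-\mu r$ differ by at most $2$. This shift, and the replacement of $rv$ by $nv$, change the distance by at most $C/\sqrt{nq}$.
\end{proof}

It remains to bound the variance from below. The main point is that a count is an integer, so it cannot follow a slowly increasing linear function of the size. A similar principle is used for particle systems by \cite{AGL}.

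\begin{lemma}\label{l:lower}
If $0<p(A)\le1/2$, then $\mV(A)\ge cp(A)$.
\end{lemma}

\begin{proof}
Take $f=\one_A$. Grow a Yule tree in which every node has children at rate $1$, with i.i.d.\ standard marks. Let $\mT^*$ be its state at time $u$. Its size is distributed as $1+\NB(1,e^{-u})$, and given its size it is standard. Put $Y=F(\mT^*)-\mu|\mT^*|$. We first show that
\begin{equation}\label{e:cond.var}
v\ge e^{-u}\,\E\Var\big(Y\mid\tr(\mT^*)\big).
\end{equation}
Consider a standard tree whose size is a sum of $\ell$ independent copies of $|\mT^*|$. By Lemma \ref{l:cut}, the pieces of its $\ell$-cut are independent copies of $\mT^*$, independent of the marked tree on $[\ell]$. Conditioning on that tree and on the traces fixes $R_\ell$. With Lemmas \ref{l:mean} and \ref{l:var}, we get
\[
\ell\,\E\Var\big(Y\mid\tr(\mT^*)\big)\le\E\big(F(\mT)-\mu|\mT|\big)^2\le v\ell e^u+C\sqrt{1+\ell e^u}.
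\]
Letting $\ell\to\infty$ proves \eqref{e:cond.var}.

Let $u>1$. Let $E$ be the event that at time $1$ the tree is the path $1,2,\dots,k+3$ with all marks equal to $1$. It has probability $c>0$. On $E$, the cell $\rho_{k+3}$ is disjoint from $\rho_1$. So the subtree $\mT'$ of node $k+3$ has no effect on the trace. It is a Yule tree of age $u-1$, independent of the rest. Replace it by an independent copy $\mT''$, and call the two resulting values $Y'$ and $Y''$. Conditioning on everything outside this subtree gives
\[
\E\Var\big(Y\mid\tr(\mT^*)\big)\ge\tfrac12\E\big[\one_E(Y'-Y'')^2\big].
\]

Suppose that $\mu\le1/8$, and choose $e^{u-1}=1/\mu$. The sizes of $\mT'$ and $\mT''$ are then geometric with mean $1/\mu$. With probability at least $c$, we have $\mu|\mT''|\le1/8$ and $3/8\le\mu|\mT'|\le3/4$. Since $F$ is integer valued, this forces $|Y'-Y''|\ge1/4$. Now \eqref{e:cond.var} gives $v\ge c\mu$.

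Suppose that $\mu>1/8$, and choose $u=2$. With probability at least $c$, the tree $\mT''$ is a single node and $\mT'$ is a star with $8(k+2)^2$ leaves. Each leaf contributes the same amount to $Y'$, namely $(k+1)\one_A(k+1,k,\dots,1)-\mu$. This has absolute value at least $1/8$, because $\mu\le(k+1)/2$. The only other nodes whose subtrees differ are the $k+3$ nodes of the path. Hence $|Y'-Y''|\ge(k+2)^2-(k+1)(k+3)=1$, and $v\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:BE}]
Passing to the complement of $A$ changes neither $\mV(A)$ nor $\Delta_n(A)$, so assume that $p(A)\le1/2$. Theorem \ref{t:conc} and Lemma \ref{l:lower} give $\mV(A)\asymp p(A)$. Proposition \ref{p:BE} with $q=p(A)$ gives the upper bound on $\Delta_n(A)$.

Since $N_n(A)$ is an integer, the distribution function of its normalized version is constant on an open interval of length $(n\mV(A))^{-1/2}$ whose closure contains $0$. On that interval, $\Phi$ increases by at least $c\min\{1,(n\mV(A))^{-1/2}\}$. This gives the lower bound.
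\end{proof}

\subsection{Proof of Theorem \ref{t:TV}}

Let $\alpha=\tau/b_m$. For an integer $x\ge1$, let $B_x$ be a Beta$(a_m,x)$ variable. An $\NB(a_m,z)$ variable is at least $x$ with probability $\P(B_x\ge z)$, and $\P(Z^{-b_m/b_0}\le z)=z^\alpha$. So (B) gives
\[
\P(D^{(m)}_\infty>k-m+x)=\E B_x^\alpha=\frac{\Gamma(a_m+\alpha)\Gamma(a_m+x)}{\Gamma(a_m)\Gamma(a_m+\alpha+x)}.
\]
With $C_m=\Gamma(a_m+\alpha)/\Gamma(a_m)$, it follows that for real $x\ge1$,
\begin{equation}\label{e:marginal}
p(\{i_m>x\})=C_mx^{-\alpha}(1+O(1/x)).
\end{equation}
Put $\|\bi\|=\max_mi_m^{\tau/b_m}$. For $h\ge1$ we have $p(\{\|\bi\|\ge h\})\le C/h$, and at most $Ch^\varrho$ vectors satisfy $\|\bi\|\le h$.

\smallskip
\emph{Upper bound.} By \eqref{e:mean}, $\sum_\bi|\E p^{(n)}(\bi)-p_\bi|\le C/n$. For $h\le n$, \eqref{e:var.mean} and the Cauchy--Schwarz inequality give
\[
\sum_{h\le\|\bi\|<2h}\E|p^{(n)}(\bi)-\E p^{(n)}(\bi)|\le Cn^{-1/2}h^{(\varrho-1)/2}.
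\]
Sum this over dyadic $h\le n^{1/(1+\varrho)}$. The remaining vectors contribute at most $Cn^{-1/(1+\varrho)}$. This proves the upper bound in all three cases.

\smallskip
\emph{Lower bound.} We may take $n$ large, since $p$ has infinite support. For large $h$, use (B) to define the event
\[
E_h=\big\{h\le Z^{\tau/b_0}\le2h,\ \ T_m\ge h^{b_m/\tau}\text{ for all }m,\ \ \|\BD_\infty\|\le Kh\big\}.
\]
Given $Z$ in this range, the success parameter $z$ of $T_m$ has order $h^{-b_m/\tau}$, and $zT_m$ is approximately Gamma distributed. Also $\E[D_\infty^{(m)}\mid Z]\le Ch^{b_m/\tau}$. By Markov's inequality, $\P(E_h)\ge c/h$ for a sufficiently large constant $K$.

For $x\ge h^{b_m/\tau}$ and $Z$ in the same range,
\[
\P(T_m=x\mid Z)\le Cz(zx)^{a/b_m-1}e^{-zx}\le Ch^{-b_m/\tau}.
\]
Given the array $(N^{(l)}_{m,j})$, the map $(T_m)\mapsto\BD_\infty$ is triangular and hence injective. Therefore the measure $p^h_\bi=\P(\BD_\infty=\bi,E_h)\le p_\bi$ has mass at least $c/h$, is carried by $U_h=\{h\le\|\bi\|\le Kh\}$, and has atoms of size at most $Ch^{-1-\varrho}$.

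Let $\varrho>1$. The vectors of $U_h$ that do not occur in $G_n$ have $p$-mass at least $c/h-Ch^{-1-\varrho}N_n(U_h)$. For $h\le n$ we have $\E N_n(U_h)\le Cn/h$. Taking $h$ to be a large multiple of $n^{1/(1+\varrho)}$ gives the claim.

Let $\varrho\le1$. Theorem \ref{t:BE} gives $\E|p^{(n)}(\bi)-p_\bi|\ge c\sqrt{p_\bi/n}$ whenever $p_\bi\le1/2$ and $np_\bi$ is large enough. A single vector settles the case $\varrho<1$. If $\varrho=1$, then $|U_h|\le Ch$. The bounds on $p^h$ then show that at least $ch$ vectors in $U_h$ have $p_\bi\ge ch^{-2}$. So each $U_h$ with $C\le h\le n^{1/4}$ contributes at least $cn^{-1/2}$, and we can choose $c\log n$ disjoint sets of this form. \qed

\subsection{Proof of Proposition \ref{p:explicit}}

Both sides are quadratic forms bounded by $Cp(f^2)$. So we may assume that $f$, as a function of $i=i_k$, is supported in a finite set $[K]$. Put
\[
Qf(i)=(i+\delta)(f(i+1)-f(i)),\qquad \Lambda f=Q(f^2)-2fQf.
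\]
If the simplex chosen at step $n+1$ has degree $i$, then $N_{n+1}(f)-N_n(f)=f(i+1)-f(i)+(k+1)f(1)$. With $W=\tau(n+1)+\delta$, conditioning on $G_n$ gives
\[
\Var N_{n+1}(f)=\Var N_n\Big(f+\frac{Qf}W\Big)+\E\Big[\frac{N_n(\Lambda f)}W-\Big(\frac{N_n(Qf)}W\Big)^2\Big].
\]
By (A) and Theorem \ref{t:conc}, the increments of $\Var N_n(f)$ converge. Their limit must be $\mV(f)$, so
\begin{equation}\label{e:lyap}
\tau\mV(f,f)-2\mV(f,Qf)=(k+1)p(\Lambda f)-(k+1)^2p(Qf)^2/\tau.
\end{equation}

By (B), $D^{(k)}_\infty$ is the value, at the independent Exp$(\tau)$ time $T=b_0^{-1}\log Z$, of the birth process with generator $Q$ started at $1$. Put $g(t)=e^{tQ}f(1)$. Integration by parts gives $p(Qf)=\tau(p(f)-f(1))$, and likewise for $f^2$. It also gives $\E(g^2)'(T)=\tau(\E g(T)^2-f(1)^2)$. Hence the operation on the left of \eqref{e:lyap} sends the three quadratic forms $p(f^2)$, $\E g(T)^2$ and $p(f)^2$ to
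\[
p(\Lambda f)+\tau f(1)^2,\qquad \tau f(1)^2,\qquad \tau f(1)^2-p(Qf)^2/\tau,
\]
respectively. The claimed variance is
\[
(k+1)\big\{p(f^2)-(k+2)\E g(T)^2+(k+1)p(f)^2\big\},
\]
so it also solves \eqref{e:lyap}. The difference $\mathcal D$ of two solutions satisfies $\mathcal D(e^{tQ}f,e^{tQ}f)=e^{\tau t}\mathcal D(f,f)$. The functions $e^{tQ}f$ stay bounded and supported in $[K]$, which forces $\mathcal D=0$. \qed

\subsection{Proof of Theorem \ref{t:tail}}

We first recall a standard martingale; compare \cite{Mori}. Work under $\P^a$. Consider the youngest $m$-face of a simplex $\sigma$ owned by node $j$, or of $\sigma=\beta$ with $j=1$. If this face lies in $e$ of the first $r$ cells, put $X_r=e+\delta/b_m>0$. By \eqref{e:weight}, $X_r$ increases by one with conditional probability $b_mX_r/W_r$. So each step multiplies the conditional mean of $X_r(X_r+1)\cdots(X_r+d-1)$ by $1+db_m/W_r$. It follows that $n^{-b_m/\tau}D^{(m)}_n(\sigma)$ converges a.s., and that for every integer $d\ge1$,
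\begin{equation}\label{e:moment}
\E D^{(m)}_n(\sigma)^d\le C(d)\,\big((n+1)/j\big)^{db_m/\tau}.
\end{equation}

\begin{remark}
The convergence also holds in $L^2$, and the limit has positive mean. Since $b_m>1$ for $m<k$, the common normalization $n^{1/\tau}$ in Theorem 3.2 of \cite{OS} is too small in those coordinates. We make no use of that theorem.
\end{remark}

Let $f\in\mC$ be continuous. Constants may now depend on $f$. By (C), $p(f_h^2)\le C/h$ for large $h$. Fix $L\ge1$, and let $V(h)$ be the variance of $F$ for the function $f_h$ and the size $r=\lceil Lh\rceil$.

For fixed $J$, the contribution of the nodes $j\le J$ to $F$ is bounded and converges a.s.\ as $h\to\infty$. By Lemma \ref{l:mgf} and \eqref{e:moment} with $d\ge2\tau$, the contribution of the other nodes has variance at most $C(L)\sum_{j>J}j^{-2}$. Hence $V(h)$ converges. Lemma \ref{l:var} gives $|V(h)-r\mV(f_h)|\le C\sqrt L$. So the upper and lower limits of $h\mV(f_h)$ differ by at most $C/\sqrt L$. As $L$ is arbitrary, the limit exists.

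A general $f\in\mC$ can be approximated in $L^2(\mt)$ by continuous $g\in\mC$. Since $\sqrt{\mV}$ is a seminorm and $\limsup_hh\mV(f_h-g_h)\le C\mt((f-g)^2)$, the limit exists for $f$ too. Polarization defines $\Sigma$, and Theorem \ref{t:BE} gives $\Sigma(A,A)\asymp\mt(A)$.

By linearity, it suffices to prove the central limit theorem for a single $f$, which we scale so that $|f|\le1$. If $\Sigma(f,f)>0$, apply Proposition \ref{p:BE} with $q=C/h$. If $\Sigma(f,f)=0$, then \eqref{e:mean} and \eqref{e:var} give convergence to $0$ in $L^2$. The convergence of $hp^{(n)}(f_h)$ follows from the central limit theorem and (C). \qed

\subsection{Proof of Theorem \ref{t:hill}}

Define $h$ and $u$ by $M_nC_m/h=r$ and $u=h^{1/\alpha}$. The assumptions on $r$ give $h\to\infty$, $h/n\to0$ and $\sqrt r/u\to0$. Put
\[
\bar N(x)=N_n(\{i_m>x\}),\qquad \Xi(x)=\big(\bar N(ux)-rx^{-\alpha}\big)/\sqrt r.
\]
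Markov's inequality and \eqref{e:moment} with $d>\alpha$, summed over $j$, give $\E\bar N(x)\le Cnx^{-\alpha}$. In particular, for $x\ge1$, the difference between $\E\bar N(ux)$ and $M_np(\{i_m>ux\})$ is at most $C\min\{1,rx^{-\alpha}\}\le C\sqrt{rx^{-\alpha}}$. Together with \eqref{e:var.mean} and \eqref{e:marginal}, this yields
\begin{equation}\label{e:Xi}
\E\,\Xi(x)^2\le Cx^{-\alpha},\qquad x\ge1.
\end{equation}

Fix $y\in\mathbb R$. The expected number of degrees between $u$ and $ue^{y/\sqrt r}$ is $o(r)$. So \eqref{e:mean}, \eqref{e:var.mean} and \eqref{e:marginal} give $\Xi(e^{y/\sqrt r})-\Xi(1)\to0$ in $L^2$. Therefore
\[
\big(\bar N(ue^{y/\sqrt r})-r\big)/\sqrt r=\Xi(1)-\alpha y+o_{\P}(1).
\]
By monotonicity, this holds uniformly for $y$ in compact sets. Since $Y_{r+1}\le x$ if and only if $\bar N(x)\le r$, we obtain $\sqrt r\log(Y_{r+1}/u)=\Xi(1)/\alpha+o_{\P}(1)$. Also, $\bar N(x)/r\to1$ in probability, uniformly for $x$ between $u$ and $Y_{r+1}$. The identity $H_{r,n}=r^{-1}\int_{Y_{r+1}}^\infty\bar N(x)\,dx/x$ now gives
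\[
\sqrt r\,(H_{r,n}-1/\alpha)=\int_1^\infty\Xi(x)\,\frac{dx}x-\frac{\Xi(1)}\alpha+o_{\P}(1).
\]

If the integral is truncated at a finite level, Theorem \ref{t:tail} applies, and the change of centring is $O(\sqrt r/u)$. By \eqref{e:Xi}, the remainder of the integral tends to $0$ in $L^1$ as the level grows, uniformly in $n$. The limit is therefore centred normal. To compute its variance, put
\[
K(x,y)=\frac{\Sigma(\{x_m>x\},\{x_m>y\})}{(k+1)C_m}.
\]
Then $K(1,1)=\kappa_m$, which is positive and finite by Theorem \ref{t:tail}. Rescaling $h$ shows that $K(\lambda x,\lambda y)=\lambda^{-\alpha}K(x,y)$, and hence $|K(x,y)|\le C(xy)^{-\alpha/2}$. By dominated convergence, the limiting variance is
\[
\int_1^\infty\!\!\int_1^\infty K(x,y)\,\frac{dx\,dy}{xy}-\frac2\alpha\int_1^\infty K(1,y)\,\frac{dy}y+\frac{K(1,1)}{\alpha^2}.
\]
The first two terms cancel by homogeneity, as they do for time series; see \cite{Dre}. This leaves $\kappa_m/\alpha^2$.

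Finally, let $m=k$, and let $B_x,B_x'$ be independent Beta$(a,x)$ variables. The argument before \eqref{e:marginal} gives
\[
p(\{i_k>x\})=\E B_x^\tau,\qquad \E\big[\P(D_\infty^{(k)}>x\mid Z)^2\big]=\E(B_x\wedge B_x')^\tau.
\]
As $x\to\infty$, $xB_x$ converges to $\Gamma$ in distribution and with all moments. The formula for $\kappa_k$ follows from Proposition \ref{p:explicit}. \qed

\section{Appendix}

Part (i) of the following lemma is the familiar solution of the Quicksort recursion.

\begin{lemma}\label{l:rec}
(i) Let $r_0\ge2$, and suppose that $x_r=\frac2{r-1}\sum_{j<r}x_j+c_r$ for $r\ge r_0$. Then
\[
x_r=c_r+\frac{2r}{r_0(r_0-1)}\sum_{j<r_0}x_j+2r\sum_{j=r_0}^{r-1}\frac{c_j}{j(j+1)},\qquad r\ge r_0.
\]
The same holds with both equalities replaced by $\le$.

(ii) Let $\omega_r\ge0$, with $\omega_r/s_r$ nondecreasing. Suppose that $x_r\le\omega_r$ for $rq\le1$, and that $x_r\le\E x_{r-I}+\omega_r$ for $rq>1$, where $I$ is the size of $\mT^2$ in a tree of size $r$ with law $\P^a$. Then $x_r\le C\omega_r$ for all $r$.
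\end{lemma}

\begin{proof}
For (i), put $A_r=\frac2{r(r-1)}\sum_{j<r}x_j$. Then $x_r=rA_r+c_r$ and $A_{r+1}=A_r+2c_r/(r(r+1))$. Summing gives the formula, and the argument for inequalities is the same.

For (ii), note that $\E I=1+(r-2)/(1+\theta)\ge cr$. When $rq>1$, this gives $\E s_{r-I}^2\le s_r^2-crq\le(1-c/2)s_r^2$. Hence
\[
\E\,\omega_{r-I}\le(\omega_r/s_r)\,\E s_{r-I}\le(1-c')\omega_r
\]
for some $c'=c'(k,\delta)\in(0,1)$. Induction on $r$ gives $x_r\le\omega_r/c'$.
\end{proof}

\end{document}
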